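\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=2pt,topsep=4pt,label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\om}{\omega}
\newcommand{\indab}{\mathrm{i}}
\title{A short proof of exactness and rigidity\\for abelian covers of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $a(G)$ be the least number of abelian subgroups whose union is the
group $G$, and $\om(G)$ the largest number of pairwise noncommuting
elements of $G$. We give a short proof of Lecomte's theorem that
\[
 \sup_{\om(G)\le n}a(G)=2^{\lfloor(n-1)/2\rfloor}+1\qquad(n\ge63),
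\]
including the description of all extremal groups. The proof also yields
an exponential gap: if $\om(G)\le n$ and $n\ge64$, then
$a(G)\le n^2\,2^{(n-7)/3}$ unless the derived subgroup has order two.
The main step counts noncommuting elements in the cosets of a nonabelian
subgroup on which a commutator form vanishes.
\end{abstract}

\section{Introduction}\label{sec:intro}

An abelian subgroup of a group $G$ contains at most one member of a
pairwise noncommuting set. The largest size $\om(G)$ of such a set is
therefore a lower bound for the least number $a(G)$ of abelian subgroups
that cover $G$. Erd\H{o}s \cite{Erdos} asked for the best bound in the
other direction, that is, for the function
\[
 h(n)=\sup_{\om(G)\le n}a(G).
\]
Infinite groups are allowed here.

By a theorem of Neumann \cite{Neumann}, the centre $Z(G)$ has finite
index whenever $\om(G)$ is finite. Pyber \cite{Pyber} bounded this index
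exponentially, and Isaacs observed that extraspecial $2$-groups force
exponential growth of $h$; see \cite[p.~40]{Bertram}. Lecomte showed that
$\log_2h(n)\sim n/2$ in \cite{LecAsymptotics} and then proved the
following result \cite[Theorem~1.1]{LecExact}. We write $G'$ for the
derived subgroup and $C_2$ for the group of order two.

\begin{theorem}[Exactness and rigidity]\label{thm:main}
Let $n\ge63$ be an integer and $m=\lfloor(n-1)/2\rfloor$. Then
$h(n)=2^m+1$. Among the groups with $\om(G)\le n$, those with
$a(G)=2^m+1$ are exactly those satisfying
\[
 G'\cong C_2,\qquad G/Z(G)\cong\F_2^{2m},
\]
and all of them have $\om(G)=2m+1$.
\end{theorem}

Lecomte has since found the largest possible central index
\cite{LecIndex} and has determined $h(n)$ for every $n$
\cite{LecCovers}. The latter paper contains a second proof of
Theorem~\ref{thm:main}, valid from $n=9$ on. We do not treat $n<63$.
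Our purpose is a simpler proof of Theorem~\ref{thm:main}, which we
derive from the following estimate.

\begin{theorem}[Exponential gap]\label{thm:gap}
Let $n\ge64$ be an integer. If $\om(G)\le n$ and $|G'|\ne2$, then
\[
 a(G)\le n^2\,2^{(n-7)/3}\le2^{n/2-1}.
\]
\end{theorem}

Both earlier proofs attach to a $2$-group an alternating form over
$\F_2$, of rank $2s$ and with radical $R$, such that commuting elements
are orthogonal. In the hardest case $R$ is abelian and some orthogonal
elements $u,v$ do not commute. The basic estimates of
\cite{LecExact,LecCovers} then give about $4s$ pairwise noncommuting
elements. This allows $[G:R]=4^s$ to be of the same order as $h(n)$, so
the covers have to be built with care. The first proof uses spaces of
rank-one maps, Ramsey colourings and symplectic peeling. The second uses
subspaces isotropic for all commutator forms at once. Both average over
the symplectic group.

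The new observation is that one should count in the cosets of
$\langle u,v\rangle R$. This subgroup is nonabelian, so each of its
cosets contains three pairwise noncommuting elements, and $2s-3$ of the
cosets are pairwise nonorthogonal. Hence $\om(G)\ge6s-9$ and
$4^s\le2^{n/3+3}$. At that point the crudest cover is good enough, and
none of the tools just listed is needed. A second simplification is to
put nilpotent and nonnilpotent groups through one induction for a weak
bound on the index of an abelian subgroup. This replaces the prime-wise
index bounds and the reduction to class two in \cite{LecExact}, and the
theorems on irredundant coset covers used in \cite{LecCovers}. We also
need neither a Sylow decomposition nor a reduction to finite groups.

Several ingredients come from Lecomte's papers. The coset bounds of
Lemma~\ref{lem:coset} are in \cite{LecExact,LecCovers}. The plan of
proving a uniform index bound and then descending once more is from
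\cite{LecExact}. Commutator forms in arbitrary nilpotency class, and the
use of the Baer--Suzuki theorem for nonnilpotent groups, appear in
\cite{LecIndex,LecCovers}. Everything we take from these papers is proved
below. Apart from elementary algebra, the only results quoted are
Neumann's theorem and the Baer--Suzuki theorem.

Section~\ref{sec:model} treats cosets and symplectic spaces.
Section~\ref{sec:descent} proves the uniform index bound, and
Section~\ref{sec:separation} improves it when $|G'|\ne2$. Both theorems
follow in Section~\ref{sec:completion}. The comparisons at $n=64$ are
checked in Appendix~\ref{app:numerics}.

\section{Coset bounds and the symplectic model}\label{sec:model}

We first bound the covering number by the index of an abelian subgroup.
We then construct the symplectic configurations needed later and compute
the invariants of the extremal groups.

\paragraph{Conventions.}
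A \emph{clique} in a group is a pairwise noncommuting set, and $\om(S)$
is the largest size of a clique inside a subset $S$. Every group $G$
below has $\om(G)<\infty$. We put $[x,y]=x^{-1}y^{-1}xy$ and write
$C_B(x)$ for the centralizer of $x$ in $B$. The least index of an abelian
subgroup is $\indab(G)$; thus $\indab(G)\le[G:H]\,\indab(H)$ for
$H\le G$. If $[x,y]\ne1$, then $\{x,y,xy\}$ is a clique, so a group with
$\om(G)\le2$ is abelian. If $x$ centralizes a subgroup $K$, then
$\om(\langle x\rangle K)=\om(K)$.

\subsection{Cliques in cosets}

Neumann's theorem \cite[Theorem~6]{Neumann} states that a group with no
infinite clique has a centre of finite index. For a union $S$ of cosets
of $Z(G)$, we may therefore define $\mu(S)$ as the proportion of these
cosets that lie in $S$. The centralizers of the members of a maximal
clique of $S$ cover $S$. Hence, if $S$ is nonempty,
\begin{equation}\label{eq:pigeonhole}
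 \mu\bigl(S\cap C_G(x)\bigr)\ge\frac{\mu(S)}{\om(S)}
 \qquad\text{for some }x\in S.
\end{equation}

\begin{lemma}[Coset bounds]\label{lem:coset}
Let $Z(G)\le B\le G$ and $g\in G$.
\begin{enumerate}
\item Every $x\in gB$ has $\om(C_B(x))\le\om(gB)$, and some $x\in gB$
has $[B:C_B(x)]\le\om(gB)$.
\item If $B$ is nonabelian, then $\om(gB)\ge3$.
\item We have $a(G)\le\om(G)\,\indab(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Multiplication by $x$ sends cliques of $C_B(x)$ to cliques of $gB$.
Since $gB\cap C_G(x)=xC_B(x)$, the second assertion is
\eqref{eq:pigeonhole} with $S=gB$.

(ii) Suppose that $\om(gB)\le2$. By (i), each $C_B(x)$ with $x\in gB$ is
abelian, and so is proper in $B$. A maximal clique of $gB$ thus has two
members $x,y$, and the sets $xC_B(x)$ and $yC_B(y)$, which cover $gB$,
are complementary halves of it. In particular $C=C_B(x)$ has index two
in $B$. The complement of $xC$ is then $yC$, so $C_B(y)=C$. Now
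$x^{-1}y$ lies in $B\setminus C$ and centralizes $C$. Hence
$B=\langle C,x^{-1}y\rangle$ is abelian, a contradiction.

(iii) Let $A$ be an abelian subgroup of index $\indab(G)$. For
$x\in gA$, the elements of $gA$ commuting with $x$ form the coset
$xC_A(x)=xC_A(g)$. So commutation is an equivalence relation on $gA$.
There are at most $\om(G)$ classes, and each generates an abelian
subgroup. Doing this for every coset of $A$ covers $G$.
\end{proof}

\subsection{Cliques in symplectic spaces}

A symplectic space is a finite-dimensional vector space with a
nondegenerate alternating form. A clique in it is a set of pairwise
nonorthogonal vectors. For a prime $p$ and $s\ge0$, let $c_p(s)$ be the
largest size of a clique in the symplectic space $\F_p^{2s}$. This is
nondecreasing in $s$, and $c_p(0)=1$.

The configurations in the next lemma are known. The bound
$c_p(s)\ge ps+1$ is due to Isaacs for $p=2$ and to Chin \cite{Chin} for
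odd $p$. The clique of size $p^3+1$ is the Desarguesian partial ovoid;
see \cite{Cossidente,Pavese}.

\begin{lemma}[Symplectic cliques]\label{lem:cliques}
For all integers $q,r\ge0$,
\begin{equation}\label{eq:cliques}
 c_p(4q+r)\ge p^3q+pr+1.
\end{equation}
Consequently $c=c_p(s)$, for $s\ge1$, satisfies $c\ge ps+1\ge3$ and
\begin{align}
 p^{4s}&\le2^{c+14}&&\text{for odd }p,\label{eq:odd}\\
 p^{2s-1}&\le2^{c-2}&&\text{for every }p.\label{eq:all}
\end{align}
\end{lemma}
\begin{proof}
If $X,Y$ are cliques in orthogonal summands and $y\in Y$, then
$(X+y)\cup(Y\setminus\{y\})$ is a clique of size $|X|+|Y|-1$. For
\eqref{eq:cliques} it is thus enough to show that $c_p(1)\ge p+1$ and
$c_p(4)\ge p^3+1$. For the first, take a nonzero vector on each line of
$\F_p^2$. For the second, take a nonzero vector $v_i$ on each of the
$p^3+1$ lines of $\F_{p^3}^2$, and form the matrix of norms
\[
 N_{ij}=\det(v_i,v_j)^{1+p+p^2}\in\F_p.
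\]
It is alternating, and its entries off the diagonal are nonzero. It is
the entrywise product of the three matrices
$\bigl(\det(v_i,v_j)^{p^k}\bigr)$, $k=0,1,2$, each of rank two, so its
rank is at most eight. Factoring out the radical of the form with Gram
matrix $N$ gives the required clique.

For odd $p$ we have $p^{16}\le2^{p^3}$, because $3^8<2^{13}$ and
$16p<p^3$ for $p\ge5$. We also have $p^4\le2^{p+5}$: this holds for
$p=3,5,7$, and $x^42^{-x}$ decreases for $x\ge6$. Writing $s=4q+r$ with
$0\le r\le3$, we obtain $p^{4s}\le2^{p^3q+pr+15}\le2^{c+14}$, which is
\eqref{eq:odd}.

Since $c\ge ps+1$, inequality \eqref{eq:all} holds whenever
$p^{2s-1}\le2^{ps-1}$. This is so for $p\ne3$, as $p^2\le2^p$, and by
inspection for $p=3$ and $s\le3$. If $p=3$ and $s\ge4$, then $c\ge28$,
and \eqref{eq:odd} gives $3^{2s}\le2^{c/2+7}\le2^{c-2}$.
\end{proof}

\begin{lemma}[The classical binary model]\label{lem:model}
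If $|G'|=2$, then for some $s\ge1$
\[
 G/Z(G)\cong\F_2^{2s},\qquad\om(G)=2s+1,\qquad a(G)=2^s+1.
\]
\end{lemma}
\begin{proof}
Being normal of order two, $G'$ is central. The commutator is therefore
a biadditive alternating map to $G'\cong\F_2$ with radical $Z(G)$, and
it makes $V=G/Z(G)$ a symplectic space, say of dimension $2s$. Thus
$\om(G)=c_2(s)\ge2s+1$. A clique of $2s+2$ vectors would have Gram
matrix $I+J$, where $J$ is the all-ones matrix. As $(I+J)^2=I$ over
$\F_2$, these vectors would be linearly independent, which is
impossible.

The abelian subgroups containing $Z(G)$ correspond to the totally
isotropic subspaces of $V$. Each of these has at most $2^s-1$ of the
$2^{2s}-1$ nonzero vectors, so $a(G)\ge2^s+1$. For the reverse
inequality, realize $V$ as $\F_{2^s}^2$ with the form
$\operatorname{Tr}_{\F_{2^s}/\F_2}\det(v,w)$. Its $2^s+1$ lines over
$\F_{2^s}$ are totally isotropic and cover it.
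\end{proof}

\section{Descent to an abelian subgroup}\label{sec:descent}

The following bound is far from sharp. It suffices because we shall
apply it only after dividing the clique bound by at least three.

\begin{proposition}[Uniform index bound]\label{prop:uniform}
If $n\ge2$ is an integer and $\om(G)\le n$, then $\indab(G)\le2^{n-2}$.
\end{proposition}

For the proof we find, in every nonabelian group, a subgroup of
controlled index whose cliques are much smaller.

\subsection{Nonnilpotent groups}

The Baer--Suzuki theorem (\cite{Baer}; see
\cite[Theorem~2.12]{Isaacs}) states that if an element of a finite group
generates a nilpotent subgroup with each of its conjugates, then it lies
in the Fitting subgroup, the largest nilpotent normal subgroup. It is
used in \cite{LecIndex} to gain the same factor four as here.

\begin{lemma}[Nonnilpotent descent]\label{lem:nonnilpotent}
If $G$ is not nilpotent and $\om(G)\le n$, then some $H\le G$ satisfies
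\[
 [G:H]\le n(n-1)/3,\qquad\om(H)\le n/4.
\]
\end{lemma}
\begin{proof}
Let $F/Z(G)$ be the Fitting subgroup of $G/Z(G)$. The set
$S=G\setminus F$ is nonempty. Choose $u\in S$ as in
\eqref{eq:pigeonhole} and put $C=C_G(u)$. Since
$\mu(C\cap F)\ge\mu(C)\mu(F)$, we have
\[
 \mu(S)/n\le\mu(C\cap S)\le\mu(C)\mu(S).
\]
So $u$ has at most $n$ conjugates. By the Baer--Suzuki theorem in
$G/Z(G)$, there is a conjugate $v$ of $u$ such that
$L=\langle u,v\rangle$ is not nilpotent. The subgroup $K=C_G(L)$ is the
stabilizer of an ordered pair of distinct conjugates of $u$, whence
$[G:K]\le n(n-1)$.

The group $\bar L=L/Z(L)$ is not nilpotent either. So $\bar L/Z(\bar L)$
is nonabelian and contains an element with nontrivial square. Choose
$w,y\in L$ with $[w^2,y]\notin Z(L)$. Then $T=\{w,y,wy,w^2y\}$ maps to a
clique of size four in $\bar L$, because a commuting pair would make $y$
commute with $w$ or $w^2$ modulo $Z(L)$. As $Z(L)=L\cap K$, commutators
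of distinct members of $T$ lie outside $K$. For any clique $E$ of $K$,
the identity
\[
 [xe,x'e']=[x,x'][e,e']\qquad(x,x'\in T,\ e,e'\in E)
\]
now shows that $TE$ is a clique of size $4|E|$. Hence $\om(K)\le n/4$.

Put $H=\langle w\rangle K$. Then $\om(H)=\om(K)$, and $[H:K]\ge3$
because $w^2\notin K$.
\end{proof}

\subsection{Nilpotent groups}\label{sec:form}

Let $G$ be nilpotent and nonabelian. The abelian group $G'/[G',G]$ is
nontrivial. It is finitely generated, since $G$ has only finitely many
commutators. So for some prime $p$ there is a surjective homomorphism
$\lambda:G'\to\F_p$ that vanishes on $[G',G]$. Fix one and put
\[
 b(x,y)=\lambda([x,y]),\qquad R=\{x\in G:b(x,G)=0\}.
\]
Commutators are central modulo $[G',G]$, so $b$ is additive in each
variable. It is alternating and nonzero, and it vanishes on commuting
pairs. Its radical $R$ contains $Z(G)$, $G'$ and all $p$th powers. Thus
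$G/R$ is a symplectic space over $\F_p$; let $2s\ge2$ be its dimension.

More generally, suppose that $R\le B\le G$ with $b(B,B)=0$ and
$[B:R]=p^j$. Put $B^\perp=\{x\in G:b(x,B)=0\}$. Then $B^\perp/B$ is a
symplectic space of dimension $2(s-j)$, whose vectors are cosets of $B$.
Elements of two nonorthogonal cosets never commute. Taking a largest
clique inside each coset therefore gives
\begin{equation}\label{eq:sum}
 \om(G)\ge\sum_{gB\in X}\om(gB)
 \qquad\text{for every clique $X$ of }B^\perp/B.
\end{equation}

\begin{lemma}[Nilpotent descent]\label{lem:nilpotent}
In this setting let $\om(G)\le n$, and put $c=c_p(s)$ and
$t=\lfloor n/c\rfloor$. Then $t\ge1$, and some $H\le G$ satisfies
\[
 [G:H]\le t\,p^{2s-1}\le t\,2^{c-2},\qquad\om(H)\le t.
\]
\end{lemma}
\begin{proof}
Apply \eqref{eq:sum} with $B=R$ and $|X|=c$. Some $gR\in X$ has
$1\le\om(gR)\le t$, and $g\notin R$ because $X$ has more than one
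member. Lemma~\ref{lem:coset}(i) gives $x\in gR$ such that $K=C_R(x)$
has $[R:K]\le t$ and $\om(K)\le t$. Put $H=\langle x\rangle K$. Then
$\om(H)=\om(K)$, and $[H:K]\ge p$ because $xR$ has order $p$. The index
bounds follow from $[G:R]=p^{2s}$ and \eqref{eq:all}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
We use induction on $n$ and may assume that $G$ is nonabelian. If
$1\le t<n$ and $\om(H)\le t$, then $\indab(H)\le2^{t-1}$: this is
trivial for $t=1$ and follows from the induction hypothesis otherwise.

If $G$ is nilpotent, Lemma~\ref{lem:nilpotent} and $t\le2^{t-1}$ give
\[
 \indab(G)\le t\,2^{c-2}\,2^{t-1}\le2^{c-2+2(t-1)}\le2^{ct-2}\le2^{n-2}.
\]
If $G$ is not nilpotent, Lemma~\ref{lem:nonnilpotent} gives $n\ge4$ and
\[
 \indab(G)\le\frac{n(n-1)}3\,2^{n/4-1}\le2^{n-2}.
\]
The last inequality is an equality at $n=4$. It persists because
increasing $n$ by one multiplies $n(n-1)$ by at most $5/3<2^{3/4}$.
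\end{proof}

\section{Separation from the binary model}\label{sec:separation}

Put $M_n=n\,2^{(n-7)/3}$, so that $M_{64}=2^{25}$.

\begin{proposition}[Index gap]\label{prop:gap}
If $n\ge64$ is an integer, $\om(G)\le n$ and $|G'|\ne2$, then
$\indab(G)\le M_n$.
\end{proposition}

One step of descent proves this unless $G$ is nilpotent and
$c_p(s)>n/3$. The next lemma, which is the main step of the paper, deals
with that case.

\begin{lemma}[Tripling a symplectic clique]\label{lem:tripling}
Let $G,b,R,p,s$ be as in Section~\ref{sec:form}, with $s\ge2$. At least
one of the following holds:
\begin{enumerate}
\item $\om(G)\ge3\,c_p(s-2)$;
\item $|G'|=p$ and $\indab(G)\le p^s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $b(u,v)=0$ for some noncommuting $u,v$. Then
$B=\langle u,v\rangle R$ is nonabelian, $b(B,B)=0$ and $[B:R]\le p^2$.
The space $B^\perp/B$ has a clique of size $c_p(s-2)$, and every term in
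\eqref{eq:sum} is at least three by Lemma~\ref{lem:coset}(ii). This
gives (i).

Otherwise two elements commute exactly when they are orthogonal. A
maximal totally isotropic subspace of $G/R$ then lifts to an abelian
subgroup of index $p^s$. Moreover $G'\le R=Z(G)$. So for noncentral $x$,
the map $y\mapsto[x,y]$ is a homomorphism with the same kernel as
$b(x,\cdot)$, and its image $[x,G]$ has order $p$. It follows that
$[x,G]=\langle[x,y]\rangle=[y,G]$ whenever $[x,y]\ne1$. For any two
noncentral elements there is a third commuting with neither, since $G$
is not a union of two proper subgroups. Hence $[x,G]$ is the same for
all noncentral $x$, and $|G'|=p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
We may assume that $G$ is nonabelian. In each case we bound $\indab(G)$
by one of the functions that Lemma~\ref{lem:numerics} shows to be at
most $M_n$.

\emph{Nonnilpotent groups.}
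Lemma~\ref{lem:nonnilpotent} and Proposition~\ref{prop:uniform} give
$\indab(G)\le n^2\,2^{n/4}/12$.

For nilpotent $G$, take $p,s,c,t$ and $H$ from
Lemma~\ref{lem:nilpotent}. Recall that $3\le ps+1\le c\le n$.

\emph{Nilpotent groups with $t\ge3$.}
From $(c-3)(t-3)\ge0$ and $ct\le n$ we get $c+t\le n/3+3$. Also
$t\le n/3$. Proposition~\ref{prop:uniform}, applied to $H$, gives
\[
 \indab(G)\le t\,2^{c-2}\,2^{t-2}\le n\,2^{n/3}/6.
\]

\emph{Nilpotent groups with $t\le2$.}
Now $H$ is abelian, so
\begin{equation}\label{eq:terminal}
 \indab(G)\le2p^{2s-1}.
\end{equation}
For $s\le3$ this is at most $2(n/s)^{2s-1}\le2(n/3)^5$. Let $s\ge4$ and
apply Lemma~\ref{lem:tripling}. If (ii) holds, then $p$ is odd because
$|G'|\ne2$, and \eqref{eq:odd} gives $\indab(G)\le p^s\le2^{(n+14)/4}$.

If (i) holds, then $c_p(s-2)\le n/3$. For $p=2$ this gives
$2s-3\le n/3$, so $\indab(G)\le2^{n/3+3}$ by \eqref{eq:terminal}. For
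odd $p$ it gives $p^{2(s-2)}\le2^{n/6+7}$ by \eqref{eq:odd}. Since
$s\ge4$, we also have $p^3<c\le n$ by \eqref{eq:cliques}. Hence
\eqref{eq:terminal} yields
\[
 \indab(G)\le2p^3\,p^{2(s-2)}\le n\,2^{n/6+8}.\qedhere
\]
\end{proof}

\section{Proof of the main theorems and an open question}
\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Lemma~\ref{lem:coset}(iii), Proposition~\ref{prop:gap} and
Lemma~\ref{lem:numerics} give
$a(G)\le n\,\indab(G)\le nM_n\le2^{n/2-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\om(G)\le n$. The integer $2m+2$ is at least $n$ and at least $64$.
If $|G'|\ne2$, then Theorem~\ref{thm:gap}, with $2m+2$ in place of $n$,
gives $a(G)\le2^m$. If $|G'|=2$, then Lemma~\ref{lem:model} gives
$G/Z(G)\cong\F_2^{2s}$, $\om(G)=2s+1$ and $a(G)=2^s+1$, where $s\le m$
because $2s+1\le n$. So $a(G)\le2^m+1$ in all cases, with equality
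exactly when $|G'|=2$ and $s=m$; and then $\om(G)=2m+1$. An extraspecial
group of order $2^{2m+1}$ meets these conditions, so $h(n)=2^m+1$.
\end{proof}

\subsection*{An open question}

The two questions posed in \cite{LecExact}, on the optimal threshold and
on the small values of $h$, are answered in \cite{LecCovers}.
Theorem~\ref{thm:gap} suggests another. Let $h^*(n)$ be the supremum of
$a(G)$ over the groups with $\om(G)\le n$ and $|G'|\ne2$. If $E$ is
extraspecial of order $2^{2s+1}$ and $D$ is dihedral of order eight,
then $E\times D$ is a union of three subgroups $E\times A$ with $A$
abelian. Hence $\om(E\times D)\le6s+3$, while $a(E\times D)\ge a(E)>2^s$.
Together with Theorem~\ref{thm:gap}, this gives
\[
 n/6-O(1)\le\log_2h^*(n)\le n/3+O(\log n).
\]

\paragraph{Question (Size of the gap).}
Is $\log_2h^*(n)\sim n/6$?

\appendix
\section{Numerical estimates}\label{app:numerics}

\begin{lemma}[Comparisons from $n=64$ on]\label{lem:numerics}
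Let $n\ge64$ and $M_n=n\,2^{(n-7)/3}$. Then $nM_n\le2^{n/2-1}$, and each
function $f$ in the following table satisfies $f(n)\le M_n$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 f(n)&f(64)&(d,\alpha)\\ \hline
 n^2\,2^{n/4}/12&2^{26}/3&(1,\,1/12)\\
 n\,2^{n/3}/6&2^{79/3}/3&(0,\,0)\\
 2(n/3)^5&2^{31}/243&(4,\,1/3)\\
 2^{(n+14)/4}&2^{39/2}&(-1,\,1/12)\\
 2^{n/3+3}&2^{73/3}&(-1,\,0)\\
 n\,2^{n/6+8}&2^{74/3}&(0,\,1/6)
\end{array}
\]
\end{lemma}
\begin{proof}
Every entry of the middle column is below $M_{64}=2^{25}$, and
$64M_{64}=2^{31}$. So all the inequalities hold at $n=64$. Each ratio
$f(n)/M_n$ is a constant multiple of $n^d2^{-\alpha n}$, with
$(d,\alpha)$ as in the last column. The same is true of
$nM_n/2^{n/2-1}$ with $(d,\alpha)=(2,1/6)$. In every case $\alpha\ge0$
and $d\le12\alpha$. The logarithmic derivative $d/n-\alpha\ln2$ is
therefore at most zero for $n\ge64$, and no ratio increases.
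\end{proof}

\end{document}
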